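# The exact strength of the intensional fixed point theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Kavvos proved that a weak point-surjection $QA\times QA\to Y$ and a quoting device give every arrow $QY\to Y$ an intensional fixed point. We determine which finite systems of mutually self-referential equations are guaranteed solutions by this hypothesis and by its versions with $k$ arguments. For $k=1,2$, the admissible dependency graphs are exactly those of cycle rank at most $k$. For $k\ge3$, every finite system is solvable, although no pairing is assumed. Under a weaker hypothesis, which only asks for a substitution operation, the answer is cycle rank at most $k$ for every $k$. We also prove converses up to full extension of the category. Specialising to the identity exposure gives the corresponding results for Lawvere's theorem.

## 1. Introduction

### 1.1 Setting

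We follow Kavvos [8]. In a P-category the category laws hold up to partial equivalence relations $\sim$ on the hom-sets. We discard ill-defined arrows, so $\sim$ is an equivalence relation.

An *exposure* $Q$ acts on objects and arrows and preserves identities and composites up to $\sim$. It reflects $\sim$, but need not preserve it.

Throughout, $\mathfrak B$ is a locally small cartesian P-category and $Q$ is a cartesian, product-preserving endoexposure. Thus the product laws still hold up to $\sim$ after applying $Q$, and the canonical arrows $Q(A\times B)\to QA\times QB$ and $Q1\to1$ have inverses $\mu$ and $\mu_0$ up to $\sim$. By [8, Proposition 1], writing $\mu$ also for its iterates,

$$Q\langle f_1,\dots,f_n\rangle\sim\mu\circ\langle Qf_1,\dots,Qf_n\rangle. \tag{1}$$

The *quote* of a point $y:1\to Y$ is $\ulcorner y\urcorner=Qy\circ\mu_0$. A *reasonable quoting device at $A$* is an arrow $\delta_A:QA\to Q^2A$ with $\delta_A\circ a\sim\ulcorner a\urcorner$ for every point $a$ of $QA$.

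Fix an object $Y$. For $k\ge1$ we consider two hypotheses.

**(K$_k$)** There are an object $A$ with a reasonable quoting device and a weak point-surjection $r:QA\times(QA)^k\to Y$. That is, every $f:(QA)^k\to Y$ has a point $a$ such that $r\circ\langle a,b\rangle\sim f\circ b$ for all points $b$.

**(S$_k$)** There are an object $X$, a set $N$ of points of $X$, and an arrow $s:X\times X^k\to QY$ with the following property. Every $f:X^k\to Y$ has an $a\in N$ such that, for all $b\in N^k$, we have $s\circ\langle a,b\rangle\sim\ulcorner y\urcorner$ for some $y\sim f\circ b$.

We shall see that (K$_k$) implies (S$_k$). The second hypothesis abstracts Gödel's substitution function, with $N$ the numerals. It is strictly weaker: in a consistent arithmetic, (K$_1$) fails for the object of truth values, since it would give negation a fixed point.

### 1.2 Previous results

Lawvere [10] proved that a weak point-surjection $X\times X\to Y$ gives every endomorphism of $Y$ a fixed point. The main theorem of [8], developed further in [9], is its intensional version.

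> **Theorem (Kavvos [8, §7]).** Under (K$_1$), every $t:QY\to Y$ has an intensional fixed point, that is, a point $y$ with $y\sim t\circ\ulcorner y\urcorner$.

Later work has extended these theorems in several directions.

- Bauer [1] proved a multivalued Lawvere theorem in synthetic computability.
- Roberts [14] weakened the cartesian structure in Lawvere's theorem.
- Ramesh [13] derived Löb's theorem and guarded fixed points in introspective theories.
- Ikeda [7] proved an intensional fixed point theorem for fibrations with codes. It covers the diagonal lemma, whose categorical proof was left open in [8].

Multiple recursion theorems are classical; see Smullyan [15]. The usual proofs use pairing, an s-m-n theorem, or universal maps of growing arity. Case and Moelius [4] showed that, for effective numberings, the $n$-ary second recursion theorem does not imply the $(n+1)$-ary one.

In the converse direction, Soto-Andrade and Varela [16] conjectured that structures with the fixed point property are retracts of reflexive domains; see also Björner [2]. McCallum [11] studied in what sense Brouwer's theorem follows from Lawvere's.

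To my knowledge, these works contain neither the classifications nor the converses below.

### 1.3 New results

Let $G$ be a finite digraph, with loops allowed, and let $G(v)$ be the set of out-neighbours of $v$. An *intensional $G$-system* is a family of equations

$$y_v\sim t_v\circ\langle\ulcorner y_w\urcorner\rangle_{w\in G(v)},\qquad t_v:(QY)^{G(v)}\to Y,$$

in unknown points $y_v$ of $Y$. A *mixed $G$-system* may use values as well as quotes:

$$y_v\sim t_v\circ\big\langle\langle y_w,\ulcorner y_w\urcorner\rangle\big\rangle_{w\in G(v)},\qquad t_v:(Y\times QY)^{G(v)}\to Y.$$

Kavvos's theorem solves the intensional systems on a single loop.

Eggan's *cycle rank* [6] is defined recursively:

- $\operatorname{cr}(G)=0$ if $G$ is acyclic;
- $\operatorname{cr}(G)=1+\min_v\operatorname{cr}(G-v)$ if $G$ is strongly connected and has an edge;
- otherwise, $\operatorname{cr}(G)$ is the maximum over the strong components.

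A directed cycle of any length has rank $1$. The complete digraph with loops on $n$ vertices has rank $n$.

**Theorem A.** For $k\ge1$ and a finite digraph $G$, the following are equivalent.

1. Whenever (K$_k$) holds, every mixed $G$-system has a solution.
2. Whenever (K$_k$) holds, every intensional $G$-system has a solution.
3. Either $\operatorname{cr}(G)\le k$ or $k\ge3$.

**Theorem B.** For $k\ge1$ and a finite digraph $G$, the following are equivalent.

1. Whenever (S$_k$) holds, every intensional $G$-system has a solution.
2. $\operatorname{cr}(G)\le k$.

Already for $k=1$, Theorem B has a weaker hypothesis and a stronger conclusion than Kavvos's theorem.

A *full extension* of $(\mathfrak B,Q)$ is a pair $(\mathfrak B',Q')$ as in §1.1 that contains $\mathfrak B$ as a full sub-P-category, on which the products and the exposure restrict to the given ones. It adds no arrows between old objects, and hence no new solutions.

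**Theorem C.** Suppose $Q$ has reasonable quoting devices at $1$ and at $Y$, as it does whenever it has a quoter in the sense of [8].

1. Every $t:QY\to Y$ has an intensional fixed point if and only if (S$_1$) holds in some full extension.
2. Every $t:Y\times QY\to Y$ has a point $y\sim t\circ\langle y,\ulcorner y\urcorner\rangle$ if and only if (K$_1$) holds in some full extension.
3. Every finite mixed system is solvable if and only if (K$_3$) holds in some full extension.

Passing to an extension is necessary, even when $Q$ is the identity. Among finite posets, the two-element chain has the fixed point property. But an $n$-element poset has more than $n$ monotone maps to it, so (K$_1$) fails.

**Corollary D.**

1. In a cartesian closed category, a weakly point-surjective arrow $X\to Y^{X^3}$ gives every finite power $Y^n$ the fixed point property. A weakly point-surjective $X\to Y^{X^2}$ gives it to $Y^2$.
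2. For $k=1,2$ there is a presheaf topos with a point-surjective $X\to Y^{X^k}$ and an endomorphism of $Y^{k+1}$ without a fixed point.
3. An object $Y$ of a small cartesian category has the fixed point property if and only if the category embeds fully, preserving finite products, in a presheaf topos with a point-surjective $X\to Y^X$.

**Sources of the methods.** Proposition 2 iterates the classical diagonal construction. Proposition 3 uses Scott's encoding of lists by their case-analysis functions, in continuation-passing style. The lower bounds use analogues of Böhm trees [5], and an argument with minimal closed sets in the spirit of McNaughton [12]. For related questions about regular trees, see [3].

## 2. Namings and indexings

It is convenient to forget most of the exposure. Let $\mathcal C$ be an ordinary category with finite products. We use variable notation for composites and tuples.

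A *naming* consists of objects $C,Y$ and an arbitrary relation $c\Vdash y$ between points of $C$ and points of $Y$. For a naming we make three definitions.

- An *evaluator* is an arrow $\varepsilon:C\to Y$ such that $c\Vdash y$ implies $\varepsilon(c)=y$.
- A *$G$-system* is a family $t_v:C^{G(v)}\to Y$. A *solution* is a family of points $c_v$ with $c_v\Vdash t_v((c_w)_{w\in G(v)})$.
- A *$k$-ary indexing* consists of an object $X$, a set $N$ of its points, and an arrow $s:X^{1+k}\to C$ such that every $f:X^k\to Y$ has an *index*. An index is an $a\in N$ with $s(a,b)\Vdash f(b)$ for all $b\in N^k$.

A $k$-ary indexing gives a $j$-ary one for each $0\le j\le k$, namely
$$s_j(a,x_1,\dots,x_j)=s(a,x_1,\dots,x_j,a,\dots,a).$$

For an exposure, take $\mathcal C=\mathfrak B/{\sim}$. We use two namings:

- **(I)** $C=QY$, with $\nu(y)=\ulcorner y\urcorner$;
- **(M)** $C=Y\times QY$, with $\nu(y)=\langle y,\ulcorner y\urcorner\rangle$.

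In both, $c\Vdash y$ means that $c\sim\nu(y')$ for some $y'\sim y$. Points $\nu(y')$, and their classes, are called *names*.

Solving systems for (I) and (M) is the same as solving intensional and mixed systems, respectively. Hypothesis (S$_k$) says that (I) has a $k$-ary indexing. The naming (M) has the evaluator $\pi_1$.

**Lemma 1.** Suppose $d:X\to QX$ satisfies $d\circ b_i\sim\ulcorner b_i\urcorner$ for points $b_1,\dots,b_n$. For $f:X^n\to Y$ put $f^\sharp=Qf\circ\mu\circ(d\times\dots\times d)$. Then
$$f^\sharp\circ\langle b_1,\dots,b_n\rangle\sim\ulcorner f\circ\langle b_1,\dots,b_n\rangle\urcorner.$$

*Proof.* By (1), both sides are equivalent to $Qf\circ\mu\circ\langle Qb_1,\dots,Qb_n\rangle\circ\mu_0$. For $n=0$, read $\mu$ as $\mu_0$. ∎

Under (K$_k$), take $X=QA$ and $d=\delta_A$, and let $N$ consist of all points. By Lemma 1, $r^\sharp$ is a $k$-ary indexing of (I), and $\langle r,r^\sharp\rangle$ is a $k$-ary indexing of (M). In particular, (K$_k$) implies (S$_k$).

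## 3. Solving systems

**Proposition 2.** If a naming has a $k$-ary indexing, every $G$-system with $\operatorname{cr}(G)\le k$ has a solution.

*Proof.* We prove the following statement by induction on the number of vertices. The proposition is the case $m=0$.

> If $m+\operatorname{cr}(G)\le k$ and $t_v:X^m\times C^{G(v)}\to Y$ for each vertex $v$, there are arrows $\sigma_v:X^m\to C$ with
> $$\sigma_v(p)\Vdash t_v\big(p,(\sigma_w(p))_{w\in G(v)}\big)\quad\text{for all }p\in N^m.$$

The empty graph is trivial. For a single vertex $v$ without a loop, take $\sigma_v(p)=s_m(a,p)$, where $a$ is an index of $t_v$.

Suppose $G$ is not strongly connected. Split its vertices into nonempty sets $U,W$ with no edge from $W$ to $U$. Both are unions of strong components, so both induced graphs have rank at most $\operatorname{cr}(G)$. Solve the equations on $W$, substitute the resulting arrows into those on $U$, and solve the latter.

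Finally, suppose $G$ is strongly connected and has an edge. Then $m+1\le k$. Choose $u$ with $\operatorname{cr}(G-u)=\operatorname{cr}(G)-1$. Introduce a further parameter $x$ and put
$$\tau_u(p,x)=s_{m+1}(x,p,x).$$
Substitute this for the unknown at $u$ in the other equations. The induction hypothesis for $G-u$, with $m+1$ parameters, gives arrows $\tau_v$ for $v\ne u$ such that
$$\tau_v(p,x)\Vdash t_v\big(p,(\tau_w(p,x))_{w\in G(v)}\big)\quad\text{for all }(p,x)\in N^{m+1}.$$

Let $a$ be an index of the arrow $(p,x)\mapsto t_u(p,(\tau_w(p,x))_{w\in G(u)})$. Put $\sigma_v(p)=\tau_v(p,a)$ for every $v$. The conditions for $v\neq u$ already hold. For $u$ we have
$$\sigma_u(p)=s_{m+1}(a,p,a)\Vdash t_u\big(p,(\sigma_w(p))_{w\in G(u)}\big).\qquad∎$$

**Proposition 3.** If a naming has an evaluator and a ternary indexing, every finite system has a solution.

*Proof.* After adding dummy variables, the system consists of arrows $t_1,\dots,t_n:C^n\to Y$. Put $r=\varepsilon\circ s:X^4\to Y$. If $a$ is an index of $f:X^3\to Y$ and $b\in N^3$, then
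$$r(a,b)=f(b)\qquad\text{and}\qquad s(a,b)\Vdash r(a,b). \tag{2}$$

Write $\lambda xyz.\,f(x,y,z)$ for a chosen index of $f$. Define points $q_i,a_i,p_j\in N$ and arrows $\sigma_i:X\to C$ in the following order:

$$
\begin{aligned}
q_1&=\lambda xyz.\ r(y,x,x,x),\\
q_{i+1}&=\lambda xyz.\ r(z,x,q_i,q_i) &&(1\le i<n),\\
\sigma_i(x)&=s(x,x,q_i,q_i) &&(1\le i\le n),\\
a_i&=\lambda xyz.\ t_i(\sigma_1(x),\dots,\sigma_n(x)) &&(1\le i\le n),\\
p_{n+1}&=q_1,\\
p_j&=\lambda xyz.\ r(y,x,a_j,p_{j+1}) &&(j=n,\dots,1).
\end{aligned}
$$

Each definition uses only earlier ones. Informally, $p_1$ stores the list $a_1,\dots,a_n$, and $q_i$ selects the $i$th entry of a list while passing $x$ along unchanged.

For $x\in N$ and $1\le i,j\le n$, two applications of (2) give
$$
r(p_j,x,q_i,q_i)=r(q_i,x,a_j,p_{j+1})=
\begin{cases}
r(a_j,x,x,x)&\text{if }i=1,\\
r(p_{j+1},x,q_{i-1},q_{i-1})&\text{if }i>1.
\end{cases}
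$$
Hence
$$r(p_1,x,q_i,q_i)=r(a_i,x,x,x)=t_i(\sigma_1(x),\dots,\sigma_n(x)).$$
Put $c_i=\sigma_i(p_1)$. Taking $x=p_1$ and using (2) again,
$$c_i=s(p_1,p_1,q_i,q_i)\Vdash r(p_1,p_1,q_i,q_i)=t_i(c_1,\dots,c_n).\qquad∎$$

Together with §2, these propositions prove 3⇒1 in Theorem A and 2⇒1 in Theorem B. The implication 1⇒2 in Theorem A is immediate.

## 4. Optimality

### 4.1 Programs

Fix $k\ge1$ and a signature $\Sigma$ of finitary operation symbols. Define atoms, terms and programs by simultaneous induction.

- An *atom* is one of the variables $x_1,\dots,x_k$, or a program.
- A *term* is either a tuple $(u_0;u_1,\dots,u_k)$ of atoms, or $g(T_1,\dots,T_n)$ with $g\in\Sigma$ of arity $n$ and terms $T_i$.
- For each term $T$ there is a *program* with *body* $T$.

Inside a term, a program is an indivisible constant: neither substitution nor the word "occurs" looks inside it. A program *mentions* the programs occurring in its body. Order the programs linearly, refining the order of their stages of construction. Each program is then greater than all those it mentions.

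A *call* is a variable-free tuple $R=(h;b_1,\dots,b_k)$, with *head* $h$ and *arguments* $b_i$. Its *reduct* is the body of $h$ with each $b_i$ substituted for $x_i$. Write $R\Rightarrow R'$ if the call $R'$ is a subterm of the reduct of $R$. In that case,

$$\text{every program occurring in }R'\text{ is an argument of }R\text{ or is mentioned by the head of }R. \tag{3}$$

Each program is built from finitely many earlier ones. So only finitely many calls are reachable from a given call.

A *knot* is a finite nonempty set $K$ of calls such that, for all $R,R'\in K$, there is a $\Rightarrow$-path of positive length from $R$ to $R'$ inside $K$. The *heads of $K$* are the heads of its calls.

**Lemma 4.** Let $K$ be a knot with largest head $e$.

1. If a program occurs in a call of $K$ and is mentioned by no head of $K$, it is an argument of every call of $K$. In particular, this holds for $e$.
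2. If $k=1$, every knot contained in $K$ contains $(e;e)$.

*Proof.* For 1, apply (3) backwards along paths in $K$. For 2, the largest head of the smaller knot is the unique argument of its calls, so it equals $e$. A call in $K$ with head $e$ must be $(e;e)$. ∎

### 4.2 Trees

Each variable-free term $T$ has a *value* $|T|$, a possibly infinite tree over $\Sigma\cup\{\bot\}$. To compute it, replace the term by its reduct for as long as the whole term is a call. If this never stops, $|T|=\bot$. If it stops at $g(T_1,\dots,T_n)$, then $|T|$ has root $g$ and immediate subtrees $|T_1|,\dots,|T_n|$.

A program is *productive* if its body begins with a symbol of $\Sigma$. Otherwise it is a *jump*. The *productive fragment* is obtained by allowing only productive programs throughout the inductive definition.

For the rest of §4, let $\Sigma$ have countably infinitely many symbols of each arity. Given $G$, choose distinct symbols $g_v$ of arity $|G(v)|$.

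**Proposition 5.** Suppose that values $y_v$ of variable-free terms satisfy
$$y_v=g_v\big((y_w)_{w\in G(v)}\big)\quad\text{for all vertices }v. \tag{4}$$
If $k\le2$, or if the terms lie in the productive fragment, then $\operatorname{cr}(G)\le k$.

We first set up some terminology. The trees $y_v$ are pairwise distinct and different from $\bot$. A call has *colour $v$* if its value is $y_v$. Coloured calls with the same productive head have the same colour, since their values have the same root.

Call a set $U$ of vertices *cyclic* if $G[U]$ is strongly connected and has an edge. Write $\operatorname{cr}(U)$ for $\operatorname{cr}(G[U])$. It suffices to prove $\operatorname{cr}(U)\le k$ for cyclic $U$. For any $u\in U$, the definition of cycle rank gives
$$\operatorname{cr}(U)\le1+\max\{\operatorname{cr}(U'):U'\subseteq U\setminus\{u\}\text{ cyclic}\}, \tag{5}$$
where $\max\varnothing=0$.

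A finite nonempty set of calls with colours in $U$ is *$U$-closed* if it contains every $\Rightarrow$-successor of its members that has a colour in $U$. A *$U$-core* is a minimal $U$-closed set.

**Lemma 6.** Let $U$ be cyclic.

1. A $U$-core exists.
2. Every $U$-core is a knot.
3. If $U'\subseteq U$ is cyclic, every $U$-core contains a $U'$-core.

*Proof.* Let $v_0\to v_1\to\cdots$ be an infinite walk in $U$, and suppose $|T|=y_{v_0}$. If $T$ is not a call, it begins with $g_{v_0}$, and one of its immediate subterms has value $y_{v_1}$. Since $T$ is finite, repeating this finds a call in $T$ of colour $v_j$, where $j>0$ unless $T$ is itself a call.

In particular, some call has colour in $U$. The calls reachable from it through calls with colours in $U$ form a $U$-closed set. This proves 1.

Now start with any call $R_0$ of colour $v_0$ and apply the same observation to successive reducts. We obtain a chain $R_0\Rightarrow R_1\Rightarrow\cdots$ with colours $v_{j_0},v_{j_1},\dots$. The sequence $j_i$ is nondecreasing, and $j_{i+1}=j_i$ only if $R_{i+1}$ is the whole reduct of $R_i$. No $R_i$ has value $\bot$, so $j_i\to\infty$. If $R_0$ belongs to a $U$-core $K$, the entire chain lies in $K$.

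Thus the calls reachable from $R_0$ by paths of positive length inside $K$ form a nonempty set. This set is $U$-closed, so it equals $K$. This proves 2.

For 3, choose the walk to remain eventually in $U'$. The chain shows that $K$ has a call with colour in $U'$. The set of all such calls in $K$ is $U'$-closed, and so contains a $U'$-core. ∎

**Proof of Proposition 5.**

*The productive fragment.* We prove the following by induction on $|U|$; the case $Z=\varnothing$ is what we need.

> Let $K$ be a $U$-core. If each member of a set $Z$ of programs is an argument of every call of $K$ and the head of none, then $\operatorname{cr}(U)\le k-|Z|$.

Let $e$ be the largest head of $K$. Then $e\notin Z$, and $e$ is an argument of every call of $K$ by Lemma 4. Hence $|Z|+1\le k$. The calls of $K$ with head $e$ share a colour $u$.

For cyclic $U'\subseteq U\setminus\{u\}$, choose a $U'$-core inside $K$. The induction hypothesis applies to it with $Z\cup\{e\}$, giving $\operatorname{cr}(U')\le k-|Z|-1$. Now use (5).

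*The case $k=1$.* Let $K$ be a $U$-core with largest head $e$, and let $u$ be the colour of $(e;e)$. By Lemmas 4 and 6, every cyclic subset of $U$ contains $u$. Thus $\operatorname{cr}(U)\le1$.

*The case $k=2$.* If a call in a core has a jump as its head, its reduct is a call of the same colour, and so lies in the same core. Since coloured calls do not have value $\bot$, every core has a productive head.

Let $K$ be a $U$-core with largest head $e$. By Lemma 4, $e$ is an argument of every call of $K$.

**Step 1: removing one vertex.** Put $e_0=e$. As long as $e_j$ is a jump mentioning exactly one program, let $e_{j+1}$ be that program. This process ends at some $e_l\le e$. Put $E=\{e_0,\dots,e_l\}$. We claim that there is $u\in U$ with this property:

> (†) If a call of $K$ has colour different from $u$ and head in $E$, then its head is a jump mentioning only members of $E$.

Only the head $e_l$ can violate this. There are three cases.

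- If $e_l$ is a jump mentioning no program, any $u$ works.
- If $e_l$ is productive, all calls of $K$ with head $e_l$ have the same colour.
- Suppose $e_l$ is a jump mentioning at least two programs. At most one of the three positions of its body holds a variable. The reduct of a call of $K$ with head $e_l$ lies in $K$, so it contains $e$. Since $e_l$ does not mention $e$, there is a variable position and it is filled by $e$. All these calls therefore have the same reduct, and hence the same colour.

In the last two cases, let $u$ be that common colour, or any vertex of $U$ if there are no such calls. This proves (†).

**Step 2: a second persistent argument.** Let $U'\subseteq U\setminus\{u\}$ be cyclic. By (5), it suffices to show $\operatorname{cr}(U')\le1$.

Choose a $U'$-core $K'\subseteq K$. It has a productive head, which is outside $E$ by (†). Let $f$ be the largest head of $K'$ outside $E$. No head of $K'$ mentions $f$: heads in $E$ mention only members of $E$, and the other heads are at most $f$. By Lemma 4, $f$ is an argument of every call of $K'$. Since $f\neq e$, every call of $K'$ has arguments $(e,f)$ or $(f,e)$.

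Let $U''\subseteq U'$ be cyclic, and choose a $U''$-core $K''\subseteq K'$. By the same reasoning, the largest head of $K''$ outside $E$ is an argument of its calls. It must be $f$. So $K''$ contains one of
$$F=(f;e,f),\qquad F'=(f;f,e).$$

We will show that if $F$ and $F'$ both lie in $K'$, they have the same colour. It will follow that one vertex lies in every cyclic $U''\subseteq U'$, and hence that $\operatorname{cr}(U')\le1$.

**Step 3: the two colours agree.** Suppose $F,F'\in K'$ have different colours. Consider the programs $h$ such that $(h;e,f)$ and $(h;f,e)$ are obtained, in some order, from $F$ and $F'$ by taking reducts zero or more times. All these calls lie in $K'$, and $h=f$ qualifies. Choose the least such $h$.

The two calls with head $h$ have different colours, so $h$ is a jump. It mentions neither $e$ nor $f$, while both reducts have $e$ and $f$ as arguments. Its body is therefore $(z;x_1,x_2)$ or $(z;x_2,x_1)$ for some atom $z$. If $z$ were a program, it would qualify and be smaller than $h$. So $z$ is a variable, and both reducts have head $e$ or $f$.

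By (†), the reduct of a call of $K'$ with head in $E$ is a call of $K'$ with head in $E\cup\{f\}$. Since its value is not $\bot$, such a call eventually reduces to a call with head $f$, that is, to $F$ or $F'$.

Consequently each of $F,F'$ reduces in a positive number of steps to one of $F,F'$. Their values are then $\bot$, a contradiction. ∎

### 4.3 The countermodels

**The category $\mathcal M_k$.** Let $X$ be the set of programs and $Y$ the set of values of variable-free terms. The objects are the formal finite products of $X$ and $Y$. The arrows are the functions generated under composition and tupling by:

- the projections and the elements of $X$;
- the tree constructors $g:Y^n\to Y$;
- the function $r:X^{1+k}\to Y$ given by $r(h,b)=|(h;b)|$.

Every arrow $X^k\to X$ is a projection or a constant. Hence every arrow $f:X^k\to Y$ has the form $b\mapsto|T[b/x]|$ for a term $T$. If $a$ is the program with body $T$, then $r(a,-)=f$.

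So (K$_k$) holds, with $\sim$ equality, $Q$ the identity and $\delta=\mathrm{id}$. A solution of the system $t_v=g_v$ satisfies (4). By Proposition 5, there is none if $k\le2$ and $\operatorname{cr}(G)>k$. This proves 2⇒3 and completes **Theorem A**. ∎

**The category $\mathcal M_k^+$.** Work in the productive fragment. Let $X$ be the set of programs, and let $C,Y$ be two copies of the set of values. Form the category of their finite products as before. This time the generators are the projections, the elements of $X$, and
$$s:X^{1+k}\to C,\qquad g:C^n\to Y,\qquad \hat g:C^n\to C.$$
Here $s(h,b)=|(h;b)|$, and both $g$ and $\hat g$ act as the tree constructor.

Let $Q$ replace $Y$ by $C$ in objects and leave underlying functions unchanged. It sends generators to generators, so it is a faithful functor preserving products strictly. It is therefore a cartesian, product-preserving exposure. Moreover $Q^2=Q$, and the identities are reasonable quoting devices.

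Every arrow $f:X^k\to Y$ is given by a term beginning with a symbol of $\Sigma$. That term is the body of a productive program $a$, and $s(a,b)=\ulcorner f(b)\urcorner$ for all $b$. Thus (S$_k$) holds.

A solution of the intensional system $t_v=g_v$ again satisfies (4). By Proposition 5, there is none if $\operatorname{cr}(G)>k$. This completes **Theorem B**. ∎

## 5. The converses

We now prove Theorem C. The "if" directions follow from Theorems A and B, because every point of $Y$ in a full extension already lies in $\mathfrak B$.

For the "only if" directions, use the naming (I) in part 1 and (M) in parts 2 and 3. Take $k=1$ in parts 1 and 2, and $k=3$ in part 3. We use the axiom of choice.

In each case there is an arrow $d:C\to QC$ with
$$d\circ\nu(y)\sim\ulcorner\nu(y)\urcorner\quad\text{for all }y:1\to Y. \tag{6}$$
For (I), take $d=\delta_Y$. For (M), take $d=\mu\circ\langle\pi_2,\delta_Y\circ\pi_2\rangle$ and use (1).

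### Step 1. In parts 1 and 2, all systems of cycle rank at most one are solvable

The hypothesis says that every $t:C\to Y$ has a point $c\Vdash t(c)$.

For $t:C^n\to Y$, define $\bar t:C^n\to C$ to be $t^\sharp$ in case (I) and $\langle t,t^\sharp\rangle$ in case (M). By (6) and Lemma 1, $\bar t(c)\Vdash t(c)$ for every tuple $c$ of names.

Solve one strong component at a time, substituting previously found points as constants. A single vertex $v$ without a loop is solved by $\nu(t_v)$.

Any other component $G$ has a vertex $u$ with $G-u$ acyclic. Put $\tau_u=\mathrm{id}_C$, and for $v\ne u$ define recursively
$$\tau_v=\bar t_v\circ\langle\tau_w\rangle_{w\in G(v)}.$$
If $c$ is a name, induction shows that every $\tau_v(c)$ is a name and that these points satisfy the conditions at all $v\ne u$. By hypothesis, we can choose $c$ with $c\Vdash t_u((\tau_w(c))_{w\in G(u)})$. This $c$ is a name, so the points $\tau_v(c)$ form a solution.

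### Step 2. Assigning a name to every call

Use the syntax of §4.1, with an $l$-ary symbol for each arrow $t:C^l\to Y$. Let $N$ be the set of programs obtained by allowing, at every stage, only bodies $t(T_1,\dots,T_l)$ in which each $T_i$ is a tuple of atoms. The calls are then the elements of $N^{1+k}$.

We claim that there are names $S(R)$, for $R\in N^{1+k}$, such that
$$S(R)\Vdash t\big(S(R_1),\dots,S(R_l)\big)\quad\text{whenever }t(R_1,\dots,R_l)\text{ is the reduct of }R. \tag{7}$$

The strong components of $\Rightarrow$ are finite. Define $S$ on them by recursion on the number of calls reachable in zero or more steps. When we treat a component, $S$ is already defined on all its successors outside it. On that component, (7) is therefore a finite system with dependency graph $\Rightarrow$.

In part 3 this system is solvable by hypothesis. In parts 1 and 2 we have $k=1$. If the component has an edge, it is a knot, and Lemma 4 gives a vertex lying on all its cycles. So its cycle rank is at most one, and Step 1 applies. This proves the claim.

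Represent each $S(R)$ by a point of the form $\nu(y)$. By (6), $\ulcorner S(R)\urcorner\sim d\circ S(R)$. Since $Q1$ is terminal, this gives
$$Q(S(R))\sim d\circ S(R)\circ{!}. \tag{8}$$

### Step 3. The extension

A *pattern* is a function $N^m\to N^n$ whose coordinates are projections or constants. Call a family $(f_b:A\to B)_{b\in N^m}$ of arrows of $\mathfrak B$ *definable* if there are an arrow $h:A\times C^l\to B$ and patterns $u_i:N^m\to N^{1+k}$ with
$$f_b\sim h\circ\big\langle\mathrm{id}_A,\ S(u_1b)\circ{!},\ \dots,\ S(u_lb)\circ{!}\big\rangle\quad\text{for all }b. \tag{9}$$

Constant families are definable. Definable families are closed under reindexing along patterns. They are also closed under pointwise composition and pairing, by concatenating the lists of patterns.

Call $(f_b)$ *good* if both $(f_b)$ and $(Qf_b)$ are definable. Constant families are good. Good families have the same closure properties, because $Q$ preserves composites and satisfies (1).

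The right-hand side of (9) is itself a good family, by (1) and (8). Thus **every definable family is pointwise equivalent to a good one**.

Define $\mathfrak B'$ as follows.

- Its objects are pairs $(A,m)$, with $A$ an object of $\mathfrak B$ and $m\ge0$.
- An arrow $(A,m)\to(B,n)$ is a pair $(u,f)$ of a pattern $u:N^m\to N^n$ and a good family $(f_b:A\to B)_{b\in N^m}$.
- We put $(u,f)\sim(u',f')$ if $u=u'$ and $f_b\sim f'_b$ for all $b$.
- Composition is $(v,g)\circ(u,f)=\big(vu,\,(g_{ub}\circ f_b)_b\big)$.

This is a cartesian P-category. Its terminal object is $(1,0)$, its products are $(A,m)\times(B,n)=(A\times B,m+n)$, and pairing is pointwise. The objects $(A,0)$ form a full copy of $\mathfrak B$.

Put $Q'(A,m)=(QA,m)$. For an arrow $(u,f)$, the family $(Qf_b)$ is definable. Choose a good family $f'$ with $f'_b\sim Qf_b$, taking $f'=Qf$ when $m=0$, and put $Q'(u,f)=(u,f')$.

The axioms for a cartesian, product-preserving exposure involve its values on arrows only up to $\sim$, and contain no nested applications of it. They therefore hold for $Q'$, by checking them at each $b$ in $\mathfrak B$. The required inverses are given by the constant families $\mu$ and $\mu_0$. Hence $(\mathfrak B',Q')$ is a full extension.

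### Step 4. The hypotheses hold in the extension

Let $X=(1,1)$, so that $X^j\cong(1,j)$. Up to $\sim$, the points of $X$ are exactly the elements of $N$. By (8), the family $S$ is good, so it defines an arrow $s:X^{1+k}\to C$.

By (9), any arrow $f:X^k\to Y$ satisfies
$$f_b\sim t\circ\langle S(u_1b),\dots,S(u_lb)\rangle$$
for some $t:C^l\to Y$ and patterns $u_i:N^k\to N^{1+k}$. Read each $u_i$ as a tuple of atoms, and let $a\in N$ be the program with body $t(u_1,\dots,u_l)$. By (7), $s(a,b)\Vdash f(b)$ for all $b\in N^k$. So $s$ is a $k$-ary indexing.

For the naming (I), this is (S$_1$), which proves part 1.

For (M), it follows that $\pi_1\circ s:X\times X^k\to Y$ is a weak point-surjection. Transport it along the isomorphism $X\cong Q'X=(Q1,1)$. The identity pattern and the constant family $\delta_1$ give an arrow $Q'X\to Q'Q'X$. This arrow sends a point $(a,z)$ to
$$(a,\delta_1\circ z)\sim(a,\ulcorner z\urcorner)\sim\ulcorner(a,z)\urcorner.$$
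It is therefore a reasonable quoting device, and (K$_k$) holds with $A=X$. This proves parts 2 and 3, and completes **Theorem C**. ∎

## 6. Proof of Corollary D

Regard an ordinary category as a P-category with $\sim$ equality, and let $Q$ be the identity. Fixed points of an endomorphism of $Y^n$ are the solutions of a system on the complete digraph with loops on $n$ vertices. This graph has cycle rank $n$. Part 1 therefore follows from Theorem A.

The Yoneda embedding is full and faithful and preserves finite products. After applying it, the points of $Y^{X^k}$ are the arrows $X^k\to Y$ of the original category. In $\mathcal M_k$, each such arrow equals $r(a,-)$ for some $a$, so the transpose of $r$ is point-surjective. For $k\le2$, §4.3 gives an endomorphism of $Y^{k+1}$ without a fixed point. This proves part 2.

In part 3, the "if" direction is Lawvere's theorem. For the converse, apply the construction proving Theorem C(2). It produces a small ordinary category in which arrows $X\to Y$ are families indexed by the points of $X$. Such arrows are determined by their values on points, so each equals $(\pi_1\circ s)(a,-)$ for some $a$. Applying the Yoneda embedding gives the required presheaf topos. ∎

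## References

1. A. Bauer, *On fixed-point theorems in synthetic computability*, Tbilisi Math. J. 10(3) (2017), 167–181.
2. A. Björner, *Reflexive domains and fixed points*, Acta Appl. Math. 4 (1985).
3. J.-P. Braquelaire and B. Courcelle, *The solutions of two star-height problems for regular trees*, Theoret. Comput. Sci. 30 (1984).
4. J. Case and S. E. Moelius III, *Independence results for n-ary recursion theorems*, FCT 2009, LNCS 5699.
5. H. P. Barendregt, *The Lambda Calculus: Its Syntax and Semantics*, North-Holland, 1984.
6. L. C. Eggan, *Transition graphs and the star-height of regular events*, Michigan Math. J. 10 (1963), 385–397.
7. Y. Ikeda, *Gödel coding on fibrations and geminal categories*, arXiv:2606.01165 (2026).
8. G. A. Kavvos, *On the semantics of intensionality*, FoSSaCS 2017; arXiv:1602.01365.
9. G. A. Kavvos, *On the Semantics of Intensionality and Intensional Recursion*, DPhil thesis, Oxford, 2017; arXiv:1712.09302.
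10. F. W. Lawvere, *Diagonal arguments and cartesian closed categories*, Lecture Notes in Math. 92 (1969), 134–145.
11. R. McCallum, *Brouwer fixed point theorem as a corollary of Lawvere*, arXiv:2005.01563 (2020).
12. R. McNaughton, *The loop complexity of pure-group events*, Information and Control 11 (1967), 167–176.
13. S. Ramesh, *Introspective Theories and Geminal Categories*, PhD thesis, University of California, Berkeley, 2023.
14. D. M. Roberts, *Substructural fixed-point theorems and the diagonal argument: theme and variations*, Compositionality 5(8) (2023).
15. R. M. Smullyan, *Diagonalization and Self-Reference*, Oxford University Press, 1994.
16. J. Soto-Andrade and F. J. Varela, *Self-reference and fixed points: a discussion and an extension of Lawvere's theorem*, Acta Appl. Math. 2 (1984), 1–19.
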